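\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{keylemma}{Key Lemma}
\newtheorem*{expshrink}{Exponential Shrinking of Components (ExpShrink)}

\newcommand{\partn}[1]{\par\smallskip\noindent\textbf{#1.}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\overline{\C}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\HD}{HD}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Topological Collet-Eckmann maps without inducing]{Statistical properties of Topological Collet-Eckmann maps without inducing}
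\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Przytycki and Rivera-Letelier proved that a Topological Collet-Eckmann rational map has a unique conformal probability measure of minimal exponent, and an equivalent invariant probability measure that mixes exponentially fast and obeys the Central Limit Theorem.
We give a short proof of their results in which no induced map is constructed.
Nice sets, geometric tail estimates and Young towers are replaced by Lipschitz cutoffs, one counting argument and the analytic Fredholm theorem.
\end{abstract}

\maketitle

\section{Introduction}
Let $f:\CC\to\CC$ be a rational map of degree $d\ge2$ with Julia set $J$.
Under a non-uniform hyperbolicity hypothesis, Przytycki and Rivera-Letelier described in \cite{PR1} the natural geometric measure on $J$ and the statistics of its typical orbits.
This paper gives a new proof of their main results, Theorems A, B and C of \cite{PR1}, which are stated below under the same letters.

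\subsection{The Topological Collet-Eckmann condition.}
By \cite{PRS}, the Topological Collet-Eckmann (TCE) condition is equivalent to the following property.
As in \cite{PR1}, this is the form in which it will be used.

\begin{expshrink}
For some $\la>1$ and $r_0>0$, all connected components of $f^{-n}(B(x,r_0))$ have diameter at most $\la^{-n}$, whenever $x\in J$ and $n\ge1$.
\end{expshrink}

\subsection{Conformal measures.}
A finite non-zero Borel measure $\mu$ on $\CC$ is \emph{conformal of exponent} $t>0$ if $\mu(f(U))=\int_U|f'|^t\,d\mu$ for each Borel set $U$ on which $f$ is injective.
Its Hausdorff dimension $\HD(\mu)$ is the infimum of the Hausdorff dimensions of the sets of full measure.
A point $y\in J$ is \emph{conical} if there is $r>0$ such that, for infinitely many $n$, the map $f^n$ sends a neighborhood of $y$ univalently onto $B(f^n(y),r)$.

\begin{theoalph}\label{t:A}
Suppose that $f$ satisfies the TCE condition.
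Then the least exponent of a conformal measure is $\HD(J)$, and exactly one conformal probability measure $\mu$ has this exponent.
The measure $\mu$ is ergodic, has no atoms, gives full mass to the set of conical points, and satisfies $\HD(\mu)=\HD(J)$.
\end{theoalph}

\subsection{The invariant measure and its statistical properties.}
In the next two statements $f$ and $\mu$ are as in Theorem~\ref{t:A}.

\begin{theoalph}\label{t:B}
Exactly one $f$-invariant probability measure $\nu$ is absolutely continuous with respect to $\mu$.
It is ergodic and mixing, and $d\nu/d\mu$ is bounded below by a positive constant almost everywhere.
\end{theoalph}

We write $\Lip(J)$ for the space of complex Lipschitz functions on $J$.
Its norm $\|\cdot\|$ is the sum of the supremum norm $\|\cdot\|_\infty$ and the Lipschitz constant.

\begin{theoalph}\label{t:C}
The measure $\nu$ has the following properties.
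\begin{enumerate}
\item[1.]
There are $C>0$ and $\theta\in(0,1)$ such that, for all bounded measurable $\varphi$, all $\psi\in\Lip(J)$ and all $n\ge0$,
$$
\left|\int(\varphi\circ f^n)\,\psi\,d\nu-\int\varphi\,d\nu\int\psi\,d\nu\right|\le C\theta^n\|\varphi\|_\infty\|\psi\|.
$$
\item[2.]
Let $\psi\in\Lip(J)$ be real with $\int\psi\,d\nu=0$.
Unless $\psi=\varphi\circ f-\varphi$ on $J$ for a continuous function $\varphi$, the distribution of $n^{-1/2}\sum_{j=0}^{n-1}\psi\circ f^j$ under $\nu$ converges to a centered normal law of positive variance.
\end{enumerate}
\end{theoalph}

\subsection{Strategy.}
The transfer operator $\cL$ of the geometric potential creates singularities at the critical values, so in general it does not act on $\Lip(J)$.
However, the inverse branches that are defined on balls of a fixed size do respect Lipschitz regularity.
Call $k$ a good time for $y$ if such a branch sends $f^k(y)$ to $y$.

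We place a unit mass at $y$ and release a fraction of the remaining mass at each good time.
The fraction depends in a Lipschitz way on the size of the ball.
If $u_k(y)$ is the mass released at time $k$ and $v_n(y)$ is the mass left after time $n$, then the operators $R_kg=\cL^k(u_kg)$ do act on $\Lip(J)$, and
\begin{equation}\label{e:renewal}
\cL^ng=\cL^n(v_ng)+\sum_{k=1}^n\cL^{n-k}R_kg .
\end{equation}

Two things are gained over an induced map.
The cutoffs have no sharp boundaries, so no Markov property has to be arranged.
Also, a good time may occur anywhere in $J$, and the orbit need not wait for a return to a small set.
The unreleased mass is therefore carried by orbits with few good times.
Such orbits are nearly determined by their encounters with critical points, and it suffices to count them (\S\ref{s:weights}).

In \S\ref{s:key} we deduce that $(I-\sum z^kR_k)^{-1}$ is meromorphic on a disc of radius larger than $1$.
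A pole on the unit circle produces the conformal measure and shows that almost every point has infinitely many good times.
Theorem~\ref{t:A} follows in \S\ref{s:conformal}.
In \S\ref{s:invariant} we show that the only pole of $\sum z^n\cL^n$ in the closed unit disc is a simple one at $z=1$, and obtain Theorems~\ref{t:B} and~\ref{t:C}.

\subsection{Notes and references.}
The proof in \cite{PR1} establishes a backward contraction property, builds nice couples and an induced map, and estimates its tail with a M\"obius invariant density.
It then applies the theory of graph directed Markov systems \cite{MU} and Young's theorem \cite{You}.
A second proof of the tail estimate, by Whitney decompositions, is in \cite{PR2}, and \cite{RS} develops the method for backward contracting maps.
These proofs all rest on nice couples and inducing, and we know of no earlier one that does not.
None of those tools is used here, nor is the known equality between $\HD(J)$ and the minimal exponent.
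Besides basic complex dynamics and measure theory, we quote only the Fredholm theory and the martingale Central Limit Theorem stated in \S\ref{ss:Fredholm} and \S\ref{ss:BC}.

Several ingredients have clear precedents.
Proposition~\ref{p:count} is a weighted variant of the count of bad pull-backs in \cite[Lemma~A.2]{PRS} and \cite[\S7.1]{PR1}.
Operator renewal equations were introduced in dynamics, for induced maps, by Sarig \cite{Sar}; see also \cite{Gou}.
Baladi and Smania \cite{BS} used smooth cutoffs on a tower for Benedicks-Carleson unimodal maps, and releasing only part of the mass recalls Nummelin's splitting of Markov chains \cite{Num}.
Spectral methods on Markov extensions appear in \cite{KN,MS}.
The choice of base point follows \cite{Prz}, and the construction of $\mu$ is that of Patterson and Sullivan \cite{Sul}.
The arguments at conical points are modeled on \cite{DMNU,McM} and on the usual proof of Liv\v{s}ic regularity.
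The Central Limit Theorem is derived by Gordin's method \cite{Gor}.
What we believe to be new is the use of cutoffs in the radius of univalence, which reduces the tail estimate to counting.

The complementary results of \cite{PR1} (the converse implication, the characterization of $\nu$ as an equilibrium state, and the extension to interval maps) are not discussed here.

\section{Preliminaries.}\label{s:prelim}
From now on $f$ satisfies ExpShrink, with $r_0\le\frac12$.
Distances and derivatives refer to the spherical metric, scaled so that $\diam\CC=\pi/2$.
Balls of radius at most $r_0$ are then convex.
Put $M=\sup|f'|>1$, and let $\Crit$ be the set of critical points.
Relations between critical orbits are allowed.
The letter $C$ denotes positive constants that may change from line to line.

We use the following classical facts, all found in \cite{Bea}.
The set $J$ is completely invariant, contains no periodic critical point, and satisfies $\HD(J)>0$.
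Every non-empty relatively open subset of $J$ is mapped onto $J$ by an iterate of $f$, and one iterate serves for all the sets $B(x,\e)\cap J$ with $x\in J$ and $\e>0$ fixed.
The forward images of a ball centered in $J$ cover $\CC$, except possibly for some critical values of $f$.

\subsection{Inverse branches.}
A \emph{pull-back} of a ball $B$ by $f^k$ is a connected component of $f^{-k}(B)$.
As $\ell\to0$, the diameters of the pull-backs of $B(x,\ell)$ tend to $0$ uniformly in $x\in J$ and $k\ge0$: use ExpShrink for large $k$ and compactness for the others.

A \emph{branch of order $k$} on $B$ is a holomorphic map $\xi:B\to\CC$ such that $f^k\circ\xi$ is the identity.
Its image is a pull-back of $B$, so distinct branches of order $k$ on $B$ have disjoint images.
For $j\le k$, the map $f^j\circ\xi$ is a branch of order $k-j$.

Let $\xi$ be a branch of order $k\ge0$ on $B(x,\ell)$, where $x\in J$ and $\ell\le r_0$.
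Its image has diameter at most $\la^{-k}\le1$.
After rotations of the sphere, the domain and the image therefore lie in a fixed Euclidean disc.
Cauchy's estimate and Koebe's theorems give a universal $K>1$ such that
\begin{equation}\label{e:Koebe}
|\xi'|\le K\la^{-k}/\ell\quad\text{and}\quad\ln|\xi'|\text{ is $(K/\ell)$-Lipschitz}\quad\text{on }B(x,\ell/2),
\end{equation}
and such that, for $0<a\le\ell/2$,
\begin{equation}\label{e:round}
B\big(\xi(x),K^{-1}a|\xi'(x)|\big)\subset\xi(B(x,a))\subset B\big(\xi(x),Ka|\xi'(x)|\big).
\end{equation}

\subsection{Conformal measures.}\label{ss:general}
Let $\mu'$ be a conformal measure of exponent $t>0$.
By the definition, images of null sets are null and the critical values of $f$ have no mass.
Hence the critical values of the iterates have no mass, and every ball centered in $J$ has positive mass.
By compactness,
\begin{equation}\label{e:support}
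\inf_{x\in J}\mu'(B(x,\e))>0\quad\text{for every }\e>0.
\end{equation}
For a branch $\xi$ and a Borel subset $E$ of its domain, $\mu'(\xi(E))=\int_E|\xi'|^t\,d\mu'$.

\subsection{The exponent and the transfer operator.}
The points that are within $e^{-\sqrt n}$ of $f^n(\Crit)$ for infinitely many $n$ form a set of Hausdorff dimension $0$.
Fix $x_0\in J$ outside this set and outside the countable set $\bigcup_{n\ge1}f^n(\Crit)$.
For some $a\in(0,r_0)$ and every $n\ge1$, the ball $B(x_0,ae^{-\sqrt n})$ contains no critical value of $f^n$.
So \eqref{e:Koebe} gives
\begin{equation}\label{e:base}
C^{-1}e^{-\sqrt n}\la^n\le|(f^n)'(y)|\le M^n\quad\text{for all }y\in f^{-n}(x_0).
\end{equation}
It follows that the function
$$
t\mapsto\limsup_{n\to\infty}\frac1n\ln\sum_{y\in f^{-n}(x_0)}|(f^n)'(y)|^{-t},
$$
whose value at $0$ is $\ln d$, has all its difference quotients in $[-\ln M,-\ln\la]$.
Let $\delta>0$ be its unique zero.
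For a function $g$ on $J$ put
$$
\cL g(x)=\sum_{y\in f^{-1}(x)\setminus\Crit}g(y)\,|f'(y)|^{-\delta}.
$$
By the choice of $\delta$, \emph{the series $\sum_{n\ge0}z^n\cL^n1(x_0)$ has radius of convergence $1$}.

\section{Good times and weights.}\label{s:weights}
This section introduces the weights $v_n$ and proves the only combinatorial estimate of the paper, Proposition~\ref{p:count}.

\subsection{The radius of univalence.}
For $y\in J$ and $k\ge1$, let $\rho_k(y)$ be the supremum of the numbers $\ell\le r_0$ for which some branch of order $k$ on $B(f^k(y),\ell)$ sends $f^k(y)$ to $y$.
If $(f^k)'(y)=0$, put $\rho_k(y)=0$.
Composing a branch with $f$ shows that
\begin{equation}\label{e:forward}
\rho_k(f(y))\ge\rho_{k+1}(y).
\end{equation}

\begin{lemm}\label{l:radius}
If $y,y'\in J$ lie in a connected set $\Gamma\subset\CC$, then
$$|\rho_k(y)-\rho_k(y')|\le\diam f^k(\Gamma).$$
In particular $\rho_k$ is continuous.
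\end{lemm}
\begin{proof}
Suppose that $\diam f^k(\Gamma)<\ell<\rho_k(y)$, and let $\xi$ be the branch on $B(f^k(y),\ell)$ that sends the center to $y$.
This ball contains $f^k(\Gamma)$, and the image of $\xi$ is a component of its preimage, so the image contains $\Gamma$.
Thus $\xi(f^k(y'))=y'$, and $\rho_k(y')\ge\ell-\diam f^k(\Gamma)$.
Let $\ell$ tend to $\rho_k(y)$, and then exchange $y$ and $y'$.
\end{proof}

\subsection{The weights.}
The weights depend on parameters $r\in(0,r_0/2)$, $s\in(0,1)$ and an integer $N\ge1$.
We say that $k\ge1$ is a \emph{good time} for $y$ if $\rho_k(y)>r$.
Put
$$
\chi_k=\min\{1,\max\{0,\rho_k/r-1\}\},\qquad
v_n=s^{\chi_N+\cdots+\chi_n},\qquad
u_k=v_{k-1}-v_k,
$$
where $v_n=1$ for $0\le n<N$.
Thus $u_k\ge0$, and $u_k(y)>0$ only if $k\ge N$ is a good time for $y$.
Moreover $v_n+u_1+\cdots+u_n=1$.
For $y,y'$ and $\Gamma$ as in Lemma~\ref{l:radius} we have
\begin{equation}\label{e:weight distortion}
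|\ln v_n(y)-\ln v_n(y')|\le\frac{\ln(1/s)}{r}\sum_{j=1}^n\diam f^j(\Gamma).
\end{equation}

\begin{prop}\label{p:count}
One can choose $s$, $r$ and $C$ so that, for all $N\ge1$, $n\ge0$ and $x\in J$,
$$
\sum_{y\in f^{-n}(x)}v_n(y)\le Cs^{-N}\la^{\delta n/2}.
$$
\end{prop}
\begin{proof}
\partn{1}
Put $q=\#\Crit$ and $b=d(q+1)$.
Choose $s$ with $1+bs\le\la^{\delta/4}$, and then an integer $L\ge1$ with $s^{-q/L}\le\la^{\delta/4}$.
No critical point in $J$ is periodic.
So there is $\eta>0$ such that, for each $c\in\Crit$, an orbit in $J$ visits $B(c,\eta)$ at most once in any $L$ consecutive times.
Choose $r$ so that all pull-backs of balls of radius $2r$ centered in $J$ have diameter less than $\eta$.

\partn{2}
Given $y\in f^{-n}(x)$, write $y_k=f^k(y)$.
We descend from time $n$ to time $0$ by moves of two kinds.
Suppose that we are at time $k\ge1$.

If $\rho_k(y)\ge2r$, we \emph{step} to $j=k-1$.

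Otherwise, for $0\le j\le k$ let $U_j$ be the pull-back of $B(y_k,2r)$ by $f^{k-j}$ that contains $y_j$.
Since $f^k$ is not univalent on $U_0$, some $U_j$ with $j<k$ contains a critical point $c$.
We \emph{jump} to the largest such $j$.
Then $y_j\in B(c,\eta)$, and $f^{k-j-1}$ is univalent on $U_{j+1}$.
As $U_{j+1}$ is the pull-back that contains $f(c)$, the point $y_{j+1}$ is determined by $y_k$, $k-j$ and $c$.

In both cases $y_j$ is one of at most $d$ preimages of $y_{j+1}$.
Label a move by this choice, together with $c$ for a jump, or a special symbol for a step.
There are at most $b$ labels, and $y$ is determined by the set of landing times in $\{0,\dots,n-1\}$ and the labels.
Hence, if $m(y)$ is the number of moves,
$$
\sum_{y\in f^{-n}(x)}s^{m(y)}\le\sum_{m=0}^n\binom nm b^ms^m=(1+bs)^n.
$$

\partn{3}
Each jump lands within $\eta$ of $\Crit$, so there are at most $q(n/L+1)$ jumps.
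For each step from a time $k$ we have $\chi_k(y)=1$.
Therefore $v_n(y)\le s^{m(y)-q(n/L+1)-N}$.
Summing over $y$ gives the assertion with $C=s^{-q}$.
\end{proof}

The numbers $r$ and $s$ are fixed from now on.

\section{Key Lemma.}\label{s:key}
Put $R_kg=\cL^k(u_kg)$ and $\kappa=\la^{\min\{\delta,1\}/4}>1$.
The rest of the paper depends on the following statement, which is proved in \S\ref{ss:Fredholm} after the estimates of \S\ref{ss:estimates}.

\begin{keylemma}
For every sufficiently large $N$, the following properties hold.
\begin{enumerate}
\item[1.]
Each $R_k$ is a bounded operator on $\Lip(J)$.
There is $C>0$ such that $\|R_k\|\le C\kappa^{-k}$ and $\cL^kv_k(x_0)\le C\kappa^{-k}$ for all $k\ge1$.
\item[2.]
Put $R(z)=\sum_{k\ge1}z^kR_k$.
For $|z|<\kappa$ the operator $I-R(z)$ is Fredholm of index $0$, and $(I-R(z))^{-1}$ is meromorphic in this disc.
\end{enumerate}
\end{keylemma}

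\subsection{Lipschitz estimates.}\label{ss:estimates}
In this subsection the constants $C$ do not depend on $N$.
Put
$$
S_k=\sup_{x\in J}\sum_\xi v_k(\xi(x))\,|\xi'(x)|^\delta,
$$
where $\xi$ runs over the branches of order $k$ on $B(x,r/2)$.

\begin{lemm}\label{l:sums}
We have $S_k\le Cs^{-N}\la^{-\delta k/2}$ and $S_k\le C\la^{k/2}$.
\end{lemm}
\begin{proof}
The first bound follows from Proposition~\ref{p:count}, since $|\xi'(x)|\le C\la^{-k}$.
For the second, fix $m$ so that each ball $B(x,r/4)$ with $x\in J$ contains a point $x'$ of $f^{-m}(x_0)$.
By \eqref{e:Koebe} and the chain rule,
$$
\sum_\xi|\xi'(x)|^\delta\le C\sum_\xi|\xi'(x')|^\delta\le CM^{m\delta}\cL^{k+m}1(x_0).
$$
By the choice of $\delta$, the last term grows more slowly than any exponential in $k$.
\end{proof}

\begin{lemm}\label{l:Lipschitz}
For $g\in\Lip(J)$ we have $\|R_kg\|\le CS_k\,(\|g\|_\infty+\la^{-k}\|g\|)$.
\end{lemm}
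\begin{proof}
Fix $x\in J$ and put $B=B(x,r/4)\cap J$.
If $f^k(y)\in B$ and $u_k(y)>0$, then $k$ is a good time for $y$, so $y$ is in the image of a branch on $B(x,r/2)$.
Thus
$$
R_kg=\sum_\xi|\xi'|^\delta\cdot(u_k\circ\xi)\cdot(g\circ\xi)\quad\text{on }B,
$$
where $\xi$ runs over the branches of order $k$ on $B(x,r/2)$.
We bound the Lipschitz norms on $B$ of the three factors.

By \eqref{e:Koebe}, the first has norm at most $C|\xi'(x)|^\delta$, and the third has norm at most $\|g\|_\infty+C\la^{-k}\|g\|$.
For the second, let $\Gamma$ be the image under $\xi$ of the geodesic segment between $x',x''\in B$.
Applying \eqref{e:Koebe} to $f^j\circ\xi$ gives $\diam f^j(\Gamma)\le C\la^{-(k-j)}\dist(x',x'')$ for $j\le k$.
By \eqref{e:weight distortion}, the functions $\ln v_k\circ\xi$ and $\ln v_{k-1}\circ\xi$ are $C$-Lipschitz on $B$.
Since $v_{k-1}\le v_k/s$, the norm of $u_k\circ\xi$ is at most $Cv_k(\xi(x))$.

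Summing over $\xi$ gives the required bound on $B$.
Pairs of points at distance at least $r/4$ are handled by the bound on the supremum.
\end{proof}

\subsection{Proof of the Key Lemma.}\label{ss:Fredholm}
We need two standard facts about bounded operators on a Banach space.
First, on the set of operators with closed range and finite dimensional kernel, the index (which may be $-\infty$) is locally constant \cite[Theorem~IV.5.17]{Kat}.
Second, if a holomorphic family of Fredholm operators on a connected open subset of $\C$ is invertible at one point, then it is invertible off a discrete set and its inverse is meromorphic \cite[Corollary~XI.8.4]{GGK}.

The bound on $\|R_k\|$ follows from Lemmas~\ref{l:sums} and~\ref{l:Lipschitz}.
The bound on $\cL^kv_k(x_0)$ follows from Proposition~\ref{p:count} and \eqref{e:base}.
This proves part~1.

For part~2, recall that $R_k=0$ for $k<N$.
In Lemma~\ref{l:Lipschitz}, use the first bound on $S_k$ for the coefficient of $\|g\|_\infty$, and the second for that of $\|g\|$.
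For $|z|<\kappa$ this gives
$$
\|R(z)g\|\le Cs^{-N}\|g\|_\infty+C\sum_{k\ge N}\la^{-k/4}\,\|g\|,
$$
with $C$ independent of $N$.
For large $N$ the coefficient of $\|g\|$ is at most $\frac12$, so
$$
\|g\|\le2\|(I-R(z))g\|+2Cs^{-N}\|g\|_\infty .
$$
By this inequality and the Arzel\`a--Ascoli theorem, a bounded sequence in $\Lip(J)$ whose image under $I-R(z)$ converges has a convergent subsequence.
Hence $I-R(z)$ has finite dimensional kernel and closed range.
Since $R(0)=0$, the two facts above finish the proof.
\qed

\subsection{A pole on the unit circle.}
Fix $N$ as in the Key Lemma and such that $\la^{-N}<r$.
Constants may now depend on $N$.
The identity $v_n+u_1+\cdots+u_n=1$ gives \eqref{e:renewal}.
In terms of the series
$$
\Phi(z)g=\sum_{n\ge0}z^n\cL^ng\qquad\text{and}\qquad A(z)g=\sum_{n\ge0}z^n\cL^n(v_ng),
$$
it reads $\Phi(z)(I-R(z))=A(z)$, that is,
\begin{equation}\label{e:resolvent}
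\Phi(z)=A(z)(I-R(z))^{-1}.
\end{equation}
For now we evaluate both sides at $x_0$, where all the series converge absolutely for $|z|<1$.

\begin{coro}\label{c:pole}
We have $\sum_n\cL^n1(x_0)=\infty$.
Moreover, there is a non-zero Lipschitz function $h_0\ge0$ such that $h_0\le R(1)h_0$.
\end{coro}
\begin{proof}
By the Key Lemma, the functional $g\mapsto A(z)g(x_0)$ is holomorphic for $|z|<\kappa$.
So \eqref{e:resolvent} extends $\sum z^n\cL^n1(x_0)$ meromorphically to this disc.
As the radius of convergence is $1$, the extension has a pole $\omega$ with $|\omega|=1$.
The series is thus unbounded in the unit disc, which proves the first assertion.
Also, $I-R(\omega)$ is not invertible.
Its index is $0$, so $R(\omega)g=g$ for some $g\ne0$.
The operators $R_k$ are positive, so we can take $h_0=|g|$.
\end{proof}

\section{The conformal measure.}\label{s:conformal}
We construct $\mu$ in \S\ref{ss:construction} and study it at good times in \S\ref{ss:scales}.
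Theorem~\ref{t:A} is proved in \S\ref{ss:A}.

\subsection{Construction.}\label{ss:construction}
Put $v_\infty=\lim v_n$ and
$$
G=\{v_\infty=0\}=\Big\{y\in J:\sum_k\chi_k(y)=\infty\Big\}.
$$
A point of $G$ has infinitely many good times.
In particular it is conical, and its orbit avoids $\Crit$.
By \eqref{e:forward} we have $f(G)\subset G$.

\begin{prop}\label{p:measure}
There is a conformal probability measure $\mu$ of exponent $\delta$ such that $\mu(G)=1$.
Moreover $R(1)h_0=h_0$ almost everywhere, and
\begin{equation}\label{e:tail}
\int v_n\,d\mu\le C\kappa^{-n}\quad\text{for all }n\ge0.
\end{equation}
\end{prop}
\begin{proof}
\partn{1}
For $z\in(0,1)$, the functional $g\mapsto\Phi(z)g(x_0)/\Phi(z)1(x_0)$ is a probability measure on $J$.
Let $\mu$ be a weak limit of these measures along a sequence $z\to1$.
For continuous $g$, the function $f_*g(x)=\sum_{y\in f^{-1}(x)}\deg_y(f)\,g(y)$ is continuous.
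It equals $\cL(|f'|^\delta g)$ away from the critical values, hence at all iterated preimages of $x_0$.
Therefore
$$
\Phi(z)(|f'|^\delta g)(x_0)=|f'(x_0)|^\delta g(x_0)+z\,\Phi(z)(f_*g)(x_0).
$$
Since $\Phi(z)1(x_0)\to\infty$ by Corollary~\ref{c:pole}, we get $\int|f'|^\delta g\,d\mu=\int f_*g\,d\mu$.
This identity extends to bounded Borel functions $g$.
Taking the indicator of a critical point shows that critical values have no mass.
Taking the indicator of a set on which $f$ is injective then shows that $\mu$ is conformal of exponent $\delta$.

\partn{2}
As $u_k$ vanishes at the critical points of $f^k$, conformality gives $\int R_kg\,d\mu=\int u_kg\,d\mu$.
Hence
$$
\int h_0\,d\mu\le\int R(1)h_0\,d\mu=\int h_0\,d\mu-\int v_\infty h_0\,d\mu .
$$
It follows that $R(1)h_0=h_0$ almost everywhere, and that $\mu(U\setminus G)=0$ for the relatively open set $U=\{h_0>0\}$.
Choose $m$ with $f^m(U)=J$.
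Since $f(G)\subset G$, the set $J\setminus G$ is contained in the null set $f^m(U\setminus G)$.
Thus $\mu(G)=1$.
Finally,
$$\int v_n\,d\mu=\sum_{k>n}\int u_k\,d\mu=\sum_{k>n}\int R_k1\,d\mu,$$
and \eqref{e:tail} follows from the Key Lemma.
\end{proof}

Since $\mu(\Crit)=0$, preimages of null sets are null, and
$$
\int\varphi\cdot\cL g\,d\mu=\int(\varphi\circ f)\,g\,d\mu\quad\text{for }\varphi\in L^\infty(\mu),\ g\in L^1(\mu).
$$
So $\cL$ is a positive contraction of $L^1(\mu)$ that preserves integrals.

\subsection{Passing to the large scale.}\label{ss:scales}
Let $k$ be a good time for $y$, and let $\xi_k$ be the branch on $B(f^k(y),r)$ that sends the center to $y$.
Put
$$
\ell_k(y)=\frac{r}{2K|(f^k)'(y)|}\qquad\text{and}\qquad r_1=\frac r{2K^2}.
$$
By \eqref{e:Koebe} and \eqref{e:round} we have $\ell_k(y)\le\la^{-k}$ and
\begin{equation}\label{e:sandwich}
\xi_k\big(B(f^k(y),r_1)\big)\subset B(y,\ell_k(y))\subset\xi_k\big(B(f^k(y),r/2)\big).
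\end{equation}
Together with \eqref{e:support}, this shows that every conformal measure $\mu'$ of exponent $t$ satisfies
\begin{equation}\label{e:Ahlfors}
C^{-1}\ell_k(y)^t\le\mu'\big(B(y,\ell_k(y))\big)\le C\ell_k(y)^t,
\end{equation}
with $C$ independent of $y$ and of the good time $k$.

Below we use the differentiation theorems for Radon measures \cite[Chapter~2]{Mat}.
They apply because spherical balls are traces of balls of $\R^3$ with the same center.
The next lemma gives uniqueness, ergodicity, mixing and the positivity of the variance.

\begin{lemm}\label{l:rigidity}
Let $|\omega|=1$ and $\psi\in\Lip(J)$.
If $w\in L^1(\mu)$ satisfies $w\circ f=\omega w+\psi$ almost everywhere, then $w$ agrees almost everywhere with a continuous function on $J$.
If $\psi=0$, this function is constant.
\end{lemm}
\begin{proof}
\partn{1}
Put $\psi_k=\sum_{j<k}\omega^{k-1-j}\psi\circ f^j$, so that $w\circ f^k=\omega^kw+\psi_k$ almost everywhere.
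Let $y\in G$ be a Lebesgue point of $w$.
Take good times $k\to\infty$ for which $f^k(y)$ converges to a point $x$, and put $B=B(x,r_1/2)\cap J$.
For large $k$ we have $B\subset B(f^k(y),r_1)$, and $w=\omega^kw\circ\xi_k+\psi_k\circ\xi_k$ almost everywhere on $B$.

By \eqref{e:Koebe} applied to the branches $f^j\circ\xi_k$, the functions $w_k=\omega^kw(y)+\psi_k\circ\xi_k$ have Lipschitz constant at most $C\|\psi\|$ on $B$.
By conformality and \eqref{e:sandwich},
$$
\int_B|w-w_k|\,d\mu=\int_B|w\circ\xi_k-w(y)|\,d\mu\le\frac{C}{\ell_k(y)^\delta}\int_{B(y,\ell_k(y))}|w-w(y)|\,d\mu .
$$
The right side tends to $0$ by \eqref{e:Ahlfors}.
A subsequence of $(w_k)$ therefore converges uniformly on $B$.
So $w$ agrees almost everywhere on $B$ with a continuous function, which is constant if $\psi=0$.

\partn{2}
Choose $m$ with $f^m(B)=J$.
By part~1 and the equation, there is a continuous function $F$ on $B$, constant if $\psi=0$, such that $w\circ f^m=F$ outside a null set $Z\subset B$.
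Suppose that $y',y''\in B$ have the same image under $f^m$.
As $f^m:B\to J$ is open, the images of any two neighborhoods of $y'$ and $y''$ share a set of positive measure, hence a point outside $f^m(Z)$.
By continuity $F(y')=F(y'')$.
Thus $F=\widetilde w\circ f^m$ for a function $\widetilde w$ on $J$, which is continuous because $f^m$ is open.
We have $w=\widetilde w$ outside the null set $f^m(Z)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:A}.}\label{ss:A}
We already know that almost every point is conical.
Ergodicity follows from Lemma~\ref{l:rigidity}, applied to the indicator of an invariant set.

\partn{1} \emph{Minimality and uniqueness.}
Let $\mu'$ be conformal of exponent $t\le\delta$, and let $w\mu$ be its absolutely continuous part with respect to $\mu$.
For $\mu$-almost every $y$, the ratio $\mu'(B(y,\ell))/\mu(B(y,\ell))$ tends to $w(y)<\infty$ as $\ell\to0$.
By \eqref{e:Ahlfors}, it is at least $C^{-1}\ell^{t-\delta}$ when $\ell=\ell_k(y)$ and $k$ is a good time.
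Hence $t=\delta$, and $\mu'$ is not singular with respect to $\mu$.

Off $\Crit$, the map $f$ has the same positive Jacobian for $\mu$ and $\mu'$.
So $w\circ f=w$ almost everywhere, and $w$ is constant by Lemma~\ref{l:rigidity}.
If the singular part $\mu'-w\mu$ were non-zero, it would then be a conformal measure of exponent $\delta$, contrary to what we have just proved.
Thus $\mu'$ is a multiple of $\mu$.

\partn{2} \emph{The bound $\HD(J)\le\delta$.}
By \eqref{e:Ahlfors}, each $y\in G$ is the center of arbitrarily small balls with $\ell^\delta\le C\mu(B(y,\ell))$.
The $5r$-covering lemma gives $\HD(G)\le\delta$.

To treat $J\setminus G$, fix $\e>0$ and $x\in J$.
Let $W$ be a pull-back of $B(x,r_0)$ by $f^n$ that meets $\{v_\infty>\e\}$.
It contains a point $y\in f^{-n}(x)$, and $v_n(y)\ge\e/C$ by \eqref{e:weight distortion} with $\Gamma=W$ and ExpShrink.
By Proposition~\ref{p:count} there are at most $C\e^{-1}\la^{\delta n/2}$ such pull-backs, and each has diameter at most $\la^{-n}$.
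Finitely many balls $B(x,r_0)$ cover $J$, so $\HD(\{v_\infty>\e\})\le\delta/2$.
Hence $\HD(J\setminus G)\le\delta/2$.

\partn{3} \emph{The bound $\HD(\mu)\ge\delta$.}
We first show that the gaps between good times are short.
Let $H_n$ be the set of points for which $n$ is a good time.
For $x\in J$, the branches $\xi$ of order $n$ on $B(x,r)$ have disjoint images, of measure at least $C^{-1}|\xi'(x)|^\delta$.
So $\cL^n1_{H_n}\le C$.
Let $E_n$ be the set of points with no good time in $[N,\sqrt n]$.
On $E_n$ we have $v_{\lfloor\sqrt n\rfloor}=1$, so by \eqref{e:tail},
$$
\mu\big(H_n\cap f^{-n}(E_n)\big)=\int_{E_n}\cL^n1_{H_n}\,d\mu\le C\kappa^{-\sqrt n}.
$$
By the Borel--Cantelli lemma, for almost every $y\in G$ and every large good time $n$ of $y$, the point $f^n(y)$ has a good time $k\in[N,\sqrt n]$.
The image of the corresponding branch of order $k$ has diameter at most $\la^{-N}<r$, so the two branches can be composed.
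Thus $n+k$ is a good time for $y$, and $\ell_{n+k}(y)\ge M^{-\sqrt n}\ell_n(y)$.

For such a point $y$ and small $\ell>0$, let $n$ be the largest good time with $\ell_n(y)\ge\ell$.
Then $n\to\infty$ as $\ell\to0$, and $n\le\ln(1/\ell)/\ln\la$.
By maximality, $\ell>M^{-\sqrt n}\ell_n(y)$.
So \eqref{e:Ahlfors} gives
$$
\mu(B(y,\ell))\le C\ell_n(y)^\delta\le CM^{\delta\sqrt n}\ell^\delta=\ell^{\delta-o(1)}\quad\text{as }\ell\to0.
$$
By the mass distribution principle, every set of Hausdorff dimension less than $\delta$ is null.
In particular $\mu$ has no atoms, and $\delta\le\HD(\mu)\le\HD(J)\le\delta$.
\qed

\section{The invariant measure.}\label{s:invariant}
Theorems~\ref{t:B} and~\ref{t:C} are deduced in \S\ref{ss:BC} from the following proposition.
We write $\|\cdot\|_1$ for the norm of $L^1(\mu)$.

\begin{prop}\label{p:convergence}
There are $h\in L^1(\mu)$, $C>0$ and $\theta_0\in(0,1)$ such that
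$$
\Big\|\cL^ng-h\int g\,d\mu\Big\|_1\le C\theta_0^n\|g\|\quad\text{for all }g\in\Lip(J)\text{ and }n\ge0.
$$
The function $h$ has integral $1$, is bounded below by a positive constant, and spans the space of fixed points of $\cL$ in $L^1(\mu)$.
\end{prop}

\subsection{Proof of Proposition~\ref{p:convergence}.}
\partn{1}
For $|z|<1$, the operator $\Phi(z)$ has norm at most $(1-|z|)^{-1}$ on $L^1(\mu)$.
By \eqref{e:tail}, $A(z):\Lip(J)\to L^1(\mu)$ is holomorphic for $|z|<\kappa$.
So \eqref{e:resolvent} extends $\Phi(z):\Lip(J)\to L^1(\mu)$ meromorphically to this disc, and the poles on the unit circle are simple.
For $|\omega|=1$, the limit
$$
\Pi_\omega g=\lim_{t\uparrow1}(1-t)\Phi(t\omega)g
$$
therefore exists for $g\in\Lip(J)$.
By density it exists for all $g\in L^1(\mu)$ and defines a contraction.
From $\Phi(z)=I+z\Phi(z)\cL=I+z\cL\Phi(z)$ we get $\Pi_\omega=\omega\Pi_\omega\cL=\omega\cL\Pi_\omega$.

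Given $\varphi\in L^\infty(\mu)$, let $w\in L^\infty(\mu)$ be such that $\int\varphi\,\Pi_\omega g\,d\mu=\int wg\,d\mu$ for all $g\in L^1(\mu)$.
Then $w=\omega\,w\circ f$.
By Lemma~\ref{l:rigidity}, $w$ is constant, and so it vanishes if $\omega\ne1$.
Hence $\Pi_\omega=0$ for $\omega\ne1$, and $\Pi_1g=h\int g\,d\mu$ with $h=\Pi_11$.

We have $h\ge0$, $\int h\,d\mu=1$ and $\cL h=h$.
If $\cL g=g$, then $g=\Pi_1g$ is a multiple of $h$.
Finally, $\Phi(z)-\Pi_1/(1-z)$ is holomorphic on a disc of radius larger than $1$.
Cauchy's estimates for its Taylor coefficients $\cL^n-\Pi_1$ give the exponential bound.

\partn{2}
It remains to bound $h$ from below.
The function $\widetilde h=A(1)h_0$ is integrable and satisfies $\widetilde h\ge h_0$.
Using $v_n=v_{n+1}+u_{n+1}$ and Proposition~\ref{p:measure}, we find
$$
\cL\widetilde h=\sum_{n\ge0}\cL^{n+1}(v_nh_0)=(\widetilde h-h_0)+R(1)h_0=\widetilde h.
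$$
So $\widetilde h$ is a positive multiple of $h$.
Choose $\e>0$ and $m$ so that $f^m$ maps $\{h_0>\e\}$ onto $J$.
Then $\widetilde h=\cL^m\widetilde h\ge\cL^mh_0\ge\e M^{-m\delta}$ almost everywhere.
\qed

\subsection{Proof of Theorems~\ref{t:B} and~\ref{t:C}.}\label{ss:BC}
A measure $g\mu$ is invariant exactly when $\cL g=g$.
So $\nu=h\mu$ is the only absolutely continuous invariant probability measure, and its density is bounded below.

\partn{1} \emph{Mixing.}
Let $\psi\in\Lip(J)$ and $m\ge0$, and put $g=\psi\circ f^m$.
Then $\|g\|\le M^m\|\psi\|$ and $\cL^mg=\psi\,\cL^m1$.
Proposition~\ref{p:convergence}, applied to the function $1$, gives $\|\psi h-\cL^mg\|_1\le C\theta_0^m\|\psi\|$.
In particular, $\int\psi\,d\nu$ and $\int g\,d\mu$ differ by at most this amount.
Applying the proposition to $g$, we obtain
$$
\Big\|\cL^n(\psi h)-h\int\psi\,d\nu\Big\|_1\le C\big(\theta_0^m+\theta_0^{n+m}M^m\big)\|\psi\|.
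$$
Take $m=\lfloor\e n\rfloor$, where $\e>0$ satisfies $\theta_0M^\e<1$.
Then, for some $\theta\in(0,1)$,
\begin{equation}\label{e:decay}
\Big\|\cL^n(\psi h)-h\int\psi\,d\nu\Big\|_1\le C\theta^n\|\psi\|.
\end{equation}
Since $\int(\varphi\circ f^n)\psi\,d\nu=\int\varphi\,\cL^n(\psi h)\,d\mu$, this proves part~1 of Theorem~\ref{t:C}.
Lipschitz functions are dense in $L^2(\nu)$, so $\nu$ is mixing, hence ergodic.
This completes the proof of Theorem~\ref{t:B}.

\partn{2} \emph{Central Limit Theorem.}
The operator $Pg=\cL(gh)/h$ is the adjoint of $g\mapsto g\circ f$ on $L^2(\nu)$.
It contracts $L^\infty(\nu)$ and satisfies $P(g\circ f)=g$.
We use the Central Limit Theorem for stationary ergodic martingale differences \cite{Bil}, in the following form: if $\nu$ is ergodic and $\zeta\in L^2(\nu)$ is real with $P\zeta=0$, then $n^{-1/2}\sum_{j<n}\zeta\circ f^j$ converges in distribution to the centered normal law of variance $\int\zeta^2\,d\nu$.

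Let $\psi\in\Lip(J)$ be real with $\int\psi\,d\nu=0$.
By \eqref{e:decay},
$$
\int|P^n\psi|^2\,d\nu\le\|\psi\|_\infty\int|P^n\psi|\,d\nu\le C\theta^n\|\psi\|^2 .
$$
So $\varphi=\sum_{n\ge1}P^n\psi$ converges in $L^2(\nu)$, and $\zeta=\psi+\varphi-\varphi\circ f$ satisfies $P\zeta=0$.
The Birkhoff sums of $\psi$ and $\zeta$ differ by $\varphi\circ f^n-\varphi$, which is bounded in $L^2(\nu)$.
Hence their normalized sums have the same limit law.

If the variance of this law is $0$, then $\psi=\varphi\circ f-\varphi$ almost everywhere.
As $h$ is bounded below, $\varphi$ belongs to $L^1(\mu)$, and by Lemma~\ref{l:rigidity} we may take $\varphi$ continuous.
The identity then holds on all of $J$, because $J$ is the support of $\mu$.
This proves part~2 of Theorem~\ref{t:C}.
\qed

\begin{thebibliography}{DMNU}

\bibitem[BS]{BS}
V.~Baladi and D.~Smania.
Linear response for smooth deformations of generic nonuniformly hyperbolic unimodal maps.
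\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 45 (2012), 861--926.

\bibitem[Bea]{Bea}
A.~F. Beardon.
\emph{Iteration of rational functions}.
Springer, 1991.

\bibitem[Bil]{Bil}
P.~Billingsley.
The Lindeberg-L\'evy theorem for martingales.
\emph{Proc. Amer. Math. Soc.} 12 (1961), 788--792.

\bibitem[DMNU]{DMNU}
M.~Denker, R.~D. Mauldin, Z.~Nitecki and M.~Urba\'nski.
Conformal measures for rational functions revisited.
\emph{Fund. Math.} 157 (1998), 161--173.

\bibitem[GGK]{GGK}
I.~Gohberg, S.~Goldberg and M.~A. Kaashoek.
\emph{Classes of linear operators, Vol.~I}.
Birkh\"auser, 1990.

\bibitem[Gor]{Gor}
M.~I. Gordin.
The central limit theorem for stationary processes.
\emph{Soviet Math. Dokl.} 10 (1969), 1174--1176.

\bibitem[Gou]{Gou}
S.~Gou\"ezel.
Sharp polynomial estimates for the decay of correlations.
\emph{Israel J. Math.} 139 (2004), 29--65.

\bibitem[Kat]{Kat}
T.~Kato.
\emph{Perturbation theory for linear operators}.
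Springer, 1966.

\bibitem[KN]{KN}
G.~Keller and T.~Nowicki.
Spectral theory, zeta functions and the distribution of periodic points for Collet-Eckmann maps.
\emph{Comm. Math. Phys.} 149 (1992), 31--69.

\bibitem[MS]{MS}
N.~Makarov and S.~Smirnov.
On thermodynamics of rational maps II. Non-recurrent maps.
\emph{J. London Math. Soc.} 67 (2003), 417--432.

\bibitem[Mat]{Mat}
P.~Mattila.
\emph{Geometry of sets and measures in Euclidean spaces}.
Cambridge University Press, 1995.

\bibitem[MU]{MU}
R.~D. Mauldin and M.~Urba\'nski.
\emph{Graph directed Markov systems}.
Cambridge University Press, 2003.

\bibitem[McM]{McM}
C.~T. McMullen.
Hausdorff dimension and conformal dynamics II. Geometrically finite rational maps.
\emph{Comment. Math. Helv.} 75 (2000), 535--593.

\bibitem[Num]{Num}
E.~Nummelin.
A splitting technique for Harris recurrent Markov chains.
\emph{Z. Wahrsch. Verw. Gebiete} 43 (1978), 309--318.

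\bibitem[Prz]{Prz}
F.~Przytycki.
Conical limit set and Poincar\'e exponent for iterations of rational functions.
\emph{Trans. Amer. Math. Soc.} 351 (1999), 2081--2099.

\bibitem[PR1]{PR1}
F.~Przytycki and J.~Rivera-Letelier.
Statistical properties of topological Collet-Eckmann maps.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 40 (2007), 135--178; arXiv:math/0603459.

\bibitem[PR2]{PR2}
F.~Przytycki and J.~Rivera-Letelier.
Nice inducing schemes and the thermodynamics of rational maps.
\emph{Comm. Math. Phys.} 301 (2011), 661--707.

\bibitem[PRS]{PRS}
F.~Przytycki, J.~Rivera-Letelier and S.~Smirnov.
Equivalence and topological invariance of conditions for non-uniform hyperbolicity in the iteration of rational maps.
\emph{Invent. Math.} 151 (2003), 29--63.

\bibitem[RS]{RS}
J.~Rivera-Letelier and W.~Shen.
Statistical properties of one-dimensional maps under weak hyperbolicity assumptions.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014), 1027--1083.

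\bibitem[Sar]{Sar}
O.~Sarig.
Subexponential decay of correlations.
\emph{Invent. Math.} 150 (2002), 629--653.

\bibitem[Sul]{Sul}
D.~Sullivan.
Conformal dynamical systems.
In \emph{Geometric dynamics}, Lecture Notes in Math. 1007, Springer, 1983, 725--752.

\bibitem[You]{You}
L.-S. Young.
Recurrence times and rates of mixing.
\emph{Israel J. Math.} 110 (1999), 153--188.

\end{thebibliography}

\end{document}
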